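\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ud}{\,\mathrm d}

\begin{document}

\title[The canonical decomposition: filtrations and constants]
{On the canonical decomposition of martingales in Banach spaces: filtrations and optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of a Banach space $X$ and a filtration for which every $X$-valued local martingale has the canonical decomposition $M=M^c+M^q+M^a$. Either $X$ is UMD, or no two of the three types of noise in the filtration alternate infinitely often in finite time. In all other cases the decomposition fails for a bounded martingale. We show that the optimal constant in the weak $L^1$-estimate for each term is exactly one half of the weak type UMD constant of $X$. We also prove the weak $L^1$-estimate for general weakly differentially subordinate martingales, which was asked for by Yaroslavtsev. Its optimal constant is, up to universal factors, the sum of the UMD constant and the norm of the Hilbert transform.
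\end{abstract}

\maketitle

\section{Introduction}

A basic fact of scalar stochastic calculus, due to Meyer \cite{Mey} and Yoeurp \cite{Yoe}, is that a real-valued local martingale $M$ can be written in exactly one way as
\begin{equation}\label{eq:can}
M=M^c+M^q+M^a,\qquad M^c_0=M^q_0=0.
\end{equation}
Here $M^c$ is a continuous local martingale, while $M^q$ and $M^a$ are purely discontinuous local martingales which jump only at totally inaccessible and at accessible times, respectively. This is the \emph{canonical decomposition}. It allows one to study stochastic integrals one type of noise at a time.

For martingales with values in a Banach space $X$ the decomposition was investigated by Yaroslavtsev. After treating $L^p$-martingales in \cite{Ydec}, he proved in \cite[Theorem~1.1]{YGMY} that if $X$ is UMD, then \eqref{eq:can} exists for every local martingale, and that for martingales
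\begin{equation}\label{eq:old}
\lambda\PP\bigl((M^i)^*_t>\lambda\bigr)\lesssim_X\E\|M_t\|,\qquad i\in\{c,q,a\}.
\end{equation}
His argument gives the constant $26\frac p{p-1}\beta_{p,X}+28$, where $\beta_{p,X}$ is the UMD constant, and he notes that $2$ is admissible for $X=\R$. Conversely, from a non-UMD space $X$ he builds a filtration, depending on $X$, and an $L^1$-martingale without the decomposition. Subsequent developments include Burkholder--Davis--Gundy inequalities \cite{YBDG} and estimates for tangent processes \cite{Yloc,BY}.

In applications the filtration is prescribed, and the counterexample of \cite{YGMY} need not be available in it. So we ask: \emph{for which pairs of a space and a filtration does the canonical decomposition always exist, and what is the best constant in \eqref{eq:old}?}

We answer both questions for each term separately, and call $M^i$ the \emph{$i$-part} of $M$. Informally, two of the types $c,q,a$ \emph{interlace} in a filtration if, with positive probability, noises of these types alternate infinitely often in finite time. A type is \emph{isolated} if it interlaces with neither of the other two. The precise condition, Definition~\ref{def:inter}, does not involve $X$. Let $w_X\in[2,\infty]$ be the weak type $(1,1)$ constant of discrete $\pm1$-transforms of $X$-valued martingales (see Subsection~\ref{ss:umd}), and put
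\[
\|M\|_{1,t}:=\sup\{\E\|M_{\tau\wedge t}\|:\tau\text{ is a stopping time}\}.
\]
For a martingale this is $\E\|M_t\|$. For local martingales the supremum is needed, since a nonzero continuous local martingale on $[0,t]$ may vanish at both endpoints.

\begin{theorem}\label{thm:main}
Let $X$ be a Banach space, let $\mathbb F$ be a filtration satisfying the usual conditions, and let $i\in\{c,q,a\}$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $X$ is UMD, or the type $i$ is isolated in $\mathbb F$;
\item every $X$-valued local $\mathbb F$-martingale has an $i$-part;
\item every bounded $X$-valued $\mathbb F$-martingale has an $i$-part.
\end{enumerate}
If $X$ is UMD, then for every local martingale $M$ and all $t\ge0$, $\lambda>0$,
\begin{equation}\label{eq:main}
\lambda\PP\bigl((M^i)^*_t\vee(M-M^i)^*_t\ge\lambda\bigr)\le\frac{w_X}2\,\|M\|_{1,t}.
\end{equation}
The constant $w_X/2$ is optimal for every UMD space and every filtration in which $i$ is not isolated, even if $(M-M^i)^*_t$ is omitted and $M$ is bounded.
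\end{theorem}

Thus, in a non-UMD space, the Meyer--Yoeurp decomposition $M=M^c+M^d$ always exists precisely when $c$ is isolated. The canonical one always exists precisely when all three types are isolated. For example, in the filtration of a Brownian motion and an independent Poisson process, \eqref{eq:can} exists in \emph{every} Banach space. With a gamma process in place of the Poisson process, its existence characterizes UMD (Corollary~\ref{cor:levy}).

The constant in \eqref{eq:main} equals $1$ if and only if $X$ is a Hilbert space (Remark~\ref{rem:hilbert}). In that case the upper bound can also be read off from the inequalities of Burkholder \cite{B91} and Wang \cite{Wang}.

\smallskip

A local martingale $N$ is \emph{weakly differentially subordinate} to $M$, written $N\stackrel w\ll M$, if for each $x^*\in X^*$ almost surely $|\langle N_0,x^*\rangle|\le|\langle M_0,x^*\rangle|$ and $[\langle M,x^*\rangle]-[\langle N,x^*\rangle]$ is nondecreasing. The terms of \eqref{eq:can} are examples. The introduction of \cite{YGMY} presents \eqref{eq:old} as a partial solution to the problem of proving a weak $L^1$-estimate for all such $N$. Since then, Os\c ekowski and Yaroslavtsev \cite{OY} have obtained $L^p$-estimates for $1<p<\infty$ with the constant $\beta_{p,X}+\hbar_{p,X}$, where $\hbar_{p,X}$ is the norm of the Hilbert transform. The bound $\E N^*_\infty\lesssim_X\E M^*_\infty$ was proved in \cite{YBDG}. We solve the weak $L^1$ problem with the optimal order of the constant.

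\begin{theorem}\label{thm:wds}
Let $K_X\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq:wds}
\lambda\PP(N^*_t\ge\lambda)\le K_X\|M\|_{1,t},\qquad t\ge0,\ \lambda>0,
\end{equation}
for all filtrations and all $X$-valued local martingales with $N\stackrel w\ll M$. Then
\[
K_X\eqsim\beta_{2,X}+\hbar_{2,X}
\]
with universal constants. In particular, $K_X<\infty$ if and only if $X$ is UMD.
\end{theorem}

Here we do not identify the exact value of the constant. Its order can, however, differ from that in \eqref{eq:main}. Lorist and van Neerven \cite[Theorem~1.1]{LvN} constructed spaces $X_n$ with $\beta_{2,X_n}\eqsim\sqrt n$ and $\hbar_{2,X_n}\eqsim n$, and for these $K_{X_n}\eqsim w_{X_n}^2$.

\smallskip

Two tools are used. The first, in Section~\ref{sec:trans}, carries weak type inequalities from discrete to continuous time with no loss in the constant. It rests on Burkholder's method \cite{B81,B86}, combined with smoothing and It\^o's formula as in \cite{Wang}; see \cite{Yeven,Ydec} for related $L^p$-arguments in Banach spaces. The second, in Subsection~\ref{ss:embed}, imitates a discrete transform by alternating between two types of noise. This idea comes from \cite{Ydec,YGMY}, where the filtration is designed for the purpose. We carry it out in any filtration in which two types interlace. In Subsection~\ref{ss:suff} we show that without interlacing the parts can be constructed with no assumption on $X$.

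\section{Preliminaries}

Banach spaces are real. Continuous-time filtrations $\mathbb F=(\F_t)_{t\ge0}$ satisfy the usual conditions, and local martingales are strongly measurable and c\`adl\`ag. We write $M^*_t=\sup_{s\le t}\|M_s\|$, $\Delta M_0=M_0$ and $\Delta M_\infty=0$. The symbols $\lesssim$ and $\eqsim$ without subscripts involve universal constants only. For the scalar theory we refer to \cite{JS,Kal}.

\subsection{UMD spaces and weak type constants}\label{ss:umd}
A martingale $f=(f_k)_{k=0}^n$ is \emph{simple} if its filtration consists of finite $\sigma$-algebras. Let $S\subset[-1,1]$ be a compact set with at least two points. An \emph{$S$-transform} of $f$ is a martingale $g_k=\sum_{l=0}^kv_l\,df_l$, where $df_0=f_0$, the sequence $v$ is predictable and $S$-valued, and $v_0$ is constant.

The \emph{UMD constant} $\beta_{p,X}$ is the least constant in $\|g_n\|_{L^p}\le\beta\|f_n\|_{L^p}$ for $S=\{-1,1\}$, and $X$ is \emph{UMD} if $\beta_{2,X}<\infty$. Let $w^S_X$ be the least constant, possibly infinite, such that
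\[
\lambda\PP(\|g_n\|\ge\lambda)\le w_X^S\,\E\|f_n\|,\qquad\lambda>0,
\]
for all simple $X$-valued $f$ and their $S$-transforms $g$. By stopping, the constant is unchanged if $\|g_n\|$ is replaced by $g^*_n$. By multiplying with an independent random sign and adding an initial step, it suffices to consider $f_0=0$.

We put $w_X:=w_X^{\{-1,1\}}$. Classical good-$\lambda$ and Gundy decomposition arguments give
\begin{equation}\label{eq:wbeta}
\beta_{2,X}\lesssim w_X\le w_X^{[-1,1]}\lesssim\beta_{2,X};
\end{equation}
see \cite{B81,B86} and \cite[Sections~3.5 and~4.2]{HNVW}. By $\hbar_{p,X}$ we denote the norm of the Hilbert transform on $L^p(\mathbb T;X)$, which equals its norm on $L^p(\R;X)$. It is finite if and only if $X$ is UMD \cite[Chapter~5]{HNVW}.

\subsection{Parts of a local martingale}
An $X$-valued local martingale $M$ \emph{has an $i$-part} if there is an $X$-valued local martingale $M^i$ with
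\[
\langle M^i,x^*\rangle=\langle M,x^*\rangle^i,\qquad x^*\in X^*.
\]
The canonical decomposition exists if and only if all three parts exist, and the Meyer--Yoeurp decomposition exists if and only if the $c$-part does.

The following facts are immediate from the scalar case. Parts are unique, linear in $M$, and commute with stopping. They always exist in finite dimensions. If two parts exist, so does the third. If $M^{\tau_k}$ has an $i$-part for stopping times $\tau_k\uparrow\infty$, so does $M$. Finally, almost surely $\Delta M^i_s\in\{0,\Delta M_s\}$ for all $s\ge0$.

We also recall that local martingales of finite variation are purely discontinuous. Moreover, a purely discontinuous local martingale is determined by its initial value and its jumps \cite[Section~I.4]{JS}.

\subsection{Compensators}\label{ss:comp}
Let $\tau>0$ be a stopping time, let $\xi\in L^1(\F_\tau;X)$, and put $J=\xi\one_{[\tau,\infty)}$. By \cite[Lemma~3.3]{YGMY} there is a predictable c\`adl\`ag process $V$, the \emph{compensator} of $J$, such that $V_0=0$, $J-V$ is a martingale, and
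\begin{equation}\label{eq:comp}
\E(\Var V)_\infty\le\E\|\xi\|\one_{\{\tau<\infty\}}.
\end{equation}
If $\tau$ is totally inaccessible, then $V$ is continuous, by the scalar case.

\subsection{Finite-dimensional quotients}\label{ss:quot}
The paths of two given local martingales lie almost surely in a separable subspace $X_0\subset X$. Choose $(x_n^*)$ in the unit ball of $X^*$ which is norming for $X_0$, and let $Q_m$ be the quotient map onto the finite-dimensional space $X/\bigcap_{n\le m}\ker x_n^*$. Then $\|Q_mx\|\uparrow\|x\|$ for $x\in X_0$.

The constants $w^S$, $\beta_2$ and $\hbar_2$ do not increase under quotients. For the first two, lift the finitely many values of $f_n$ with almost the same norm and take conditional expectations; for the third, lift step functions. Hence the upper bounds in Theorems~\ref{thm:wds} and~\ref{thm:trans} need only be proved in finite dimensions. By varying $\lambda$, it also suffices to prove them with a strict inequality inside the probability.

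\section{Transference of weak $L^1$-estimates}\label{sec:trans}

In this section we pass from discrete transforms to continuous time. At no cost in the constant, we control a whole family of linear combinations at once.

\begin{theorem}\label{thm:trans}
Suppose that $w_X^S<\infty$. Let $M,N$ be $X$-valued local martingales such that
\begin{enumerate}[\rm(a)]
\item almost surely, for every $s\ge0$ there is $\alpha\in S$ with $\Delta N_s=\alpha\Delta M_s$;
\item $N-\alpha_0M$ is purely discontinuous for some constant $\alpha_0\in S$.
\end{enumerate}
Then
\[
\lambda\PP\Bigl(\max_{\alpha\in S}(N-\alpha M)^*_t\ge\lambda\Bigr)\le w_X^S\|M\|_{1,t},\qquad t\ge0,\ \lambda>0.
\]
\end{theorem}

The proof uses the following version of Burkholder's function. Property (C) corresponds to the boundary condition for his biconvex functions in \cite{B81,B86}.

\begin{lemma}\label{lem:B}
Let $\kappa:=w_X^S<\infty$. There is a Lipschitz function $B:X\times X\to[-1,\infty)$ such that for all $x,y,h\in X$ and $\alpha\in S$:
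\begin{enumerate}[\rm(A)]
\item $s\mapsto B(x+sh,y+s\alpha h)$ is convex on $\R$;
\item $B(h,\alpha h)\ge0$;
\item $B(x,y)\le\kappa\|x\|-\one_{\{\|y-\alpha x\|\ge1\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
B(x,y)=\inf\bigl\{\kappa\E\|x+f_n\|-\PP(\|y+g_n\|\ge1)\bigr\},
\]
the infimum being over simple martingales $f$ with $f_0=0$ and their $S$-transforms $g$. Clearly
\begin{equation}\label{eq:Bsize}
-1\le B(x,y)\le\kappa\|x\|-\one_{\{\|y\|\ge1\}}.
\end{equation}
To prove (A), let $s=\theta s_1+(1-\theta)s_2$ with $0<\theta<1$. Make a first step, with multiplier $\alpha$, equal to $(s_1-s)h$ with probability $\theta$ and to $(s_2-s)h$ otherwise. Then continue with almost optimal pairs for the two points reached. This gives the convexity inequality. Since $B$ is even and $B(0,0)\ge0$, property (B) follows from (A).

By \eqref{eq:Bsize}, the convex function in (A) is at most $\kappa\|x\|+\kappa|s|\|h\|$. Its slopes therefore lie in $[-\kappa\|h\|,\kappa\|h\|]$, so
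\[
|B(x+h,y+\alpha h)-B(x,y)|\le\kappa\|h\|.
\]
Using two different values of $\alpha$ shows that $B$ is Lipschitz. Taking $h=-x$ gives $B(x,y)\le\kappa\|x\|+B(0,y-\alpha x)$, and (C) follows from \eqref{eq:Bsize}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
We may assume that $X$ is finite-dimensional, that $\lambda=1$, and that $\|M\|_{1,t}<\infty$. Let $B_\eps$ be the convolution of $B$ with a smooth probability density supported in the ball of radius $\eps$. Then $B_\eps$ is smooth, has bounded gradient, satisfies (A), and tends to $B$ uniformly as $\eps\to0$.

Apply It\^o's formula to $B_\eps(M,N)$. By (b), the continuous part of $(M,N)$ is $(M^c,\alpha_0M^c)$. So the second order term is one half of the integral of the Hessian at zero of the convex function
\[
h\mapsto B_\eps(M_{s-}+h,N_{s-}+\alpha_0h)
\]
against the covariation matrix of $M^c$. This term is nonnegative. By (a) and (A), so is every jump term
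\[
B_\eps(M_s,N_s)-B_\eps(M_{s-},N_{s-})-\bigl\langle\nabla B_\eps(M_{s-},N_{s-}),(\Delta M_s,\Delta N_s)\bigr\rangle .
\]
Thus $B_\eps(M,N)\ge B_\eps(M_0,N_0)+L$ for a local martingale $L$ with $L_0=0$.

Let $(\tau_k)$ localize $L$, and put
\[
\tau=\inf\Bigl\{s:\max_{\alpha\in S}\|N_s-\alpha M_s\|>1\Bigr\},\qquad\rho=\tau\wedge\tau_k\wedge t.
\]
Take expectations at time $\rho$ and let $\eps\to0$. By (B), (C) and right-continuity,
\[
0\le\E B(M_0,N_0)\le\E B(M_\rho,N_\rho)\le\kappa\|M\|_{1,t}-\PP(\tau\le\tau_k\wedge t).
\]
Letting $k\to\infty$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:half}
For every Banach space $X$ one has $w_X^{\{0,1\}}=w_X/2$.
\end{corollary}

\begin{proof}
A martingale $g$ is a $\{0,1\}$-transform of $f$ if and only if $\tilde g=2g-f$ is a $\{-1,1\}$-transform. View these martingales as piecewise constant processes. Theorem~\ref{thm:trans} for $S=\{-1,1\}$, with $\alpha=-1$, gives $2\lambda\PP(\|g_n\|\ge\lambda)\le w_X\E\|f_n\|$. Conversely, since $\tilde g=g+(g-f)$, the theorem for $S=\{0,1\}$ gives
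\[
\lambda\PP(\|\tilde g_n\|\ge2\lambda)\le\lambda\PP(\|g_n\|\vee\|g_n-f_n\|\ge\lambda)\le w_X^{\{0,1\}}\E\|f_n\|.\qedhere
\]
\end{proof}

\section{The canonical decomposition in a given filtration}

This section contains the proof of Theorem~\ref{thm:main}. After defining interlacing and proving the embedding result, we treat in turn the optimal constant and the implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(i). The implication (ii)$\Rightarrow$(iii) is trivial.

\subsection{Basic definitions}
For a random set $Z\subset\R_+\times\Omega$ and a stopping time $T$, the event $\{T\in Z\}$ is understood to be contained in $\{T<\infty\}$.

\begin{definition}\label{def:inter}
A random set $Z$ is
\begin{itemize}
\item \emph{of type $c$} if it is the support of the measure $\mathrm d[W]$ for a real continuous local martingale $W$;
\item \emph{of type $q$} if it is a countable union of graphs of totally inaccessible stopping times;
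\item \emph{of type $a$} if it is a countable union of graphs of strictly positive accessible stopping times, and $\PP(T\in Z\mid\F_{T-})\le\frac12$ for every predictable time $T$.
\end{itemize}
Two different types $i,j$ \emph{interlace} in $\mathbb F$ if there are sets $Z$ of type $i$ and $Z'$ of type $j$, and a number $t<\infty$, such that $\PP(\bigcap_kE_k)>0$. Here $E_k$ is the event that there exist
\begin{equation}\label{eq:alt}
0<s_1<\dots<s_k<t\quad\text{with $s_r\in Z$ for odd $r$ and $s_r\in Z'$ for even $r$.}
\end{equation}
A type is \emph{isolated} if it interlaces with no other type.
\end{definition}

The relation is symmetric in $i$ and $j$. Measurability of $E_k$ follows from \eqref{eq:greedy} below. The bound $\frac12$ ensures that a predictable time is not counted when an almost certain outcome occurs at it.

\begin{remark}
Let $\mathbb F$ be generated by a Brownian motion, a gamma process, and Rademacher variables $r_k$ revealed at the times $1-2^{-k}$, $k\ge1$, all independent. The sets $\R_+$, the jump times of the gamma process, and $\{1-2^{-k}:r_k=1\}$ have types $c$, $q$ and $a$. So any two types interlace, and all three estimates \eqref{eq:main} are sharp in this one filtration.
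\end{remark}

\subsection{Embedding of discrete martingale transforms}\label{ss:embed}

\begin{proposition}\label{prop:embed}
Suppose that $i$ is not isolated in $\mathbb F$. Then there are $t<\infty$ and $p>0$ with the following property. Let $f$ be a simple martingale with $f_0=0$ and let $g$ be a $\{0,1\}$-transform of $f$. For each $\delta\in(0,\frac12)$ there are an event $G$ with $\PP(G)\ge p$ and an $\mathbb F$-martingale $M$, with values in the linear span of the values of $f$, such that
\begin{enumerate}[\rm(a)]
\item $M_0=0$, and $M$ vanishes off $G$;
\item $\|M\|\le C$ and $\|\Delta M\|\le C\delta$, where $C$ does not depend on $\delta$;
\item as $\delta\to0$, the law of $(M_t,M^i_t)$ under $\PP(\,\cdot\mid G)$ converges weakly to the law of the terminal values of $(f,g)$.
\end{enumerate}
\end{proposition}

We first convert interlacing into a statement about quadratic variations. Let $j$, $Z$, $Z'$, $t$ be as in Definition~\ref{def:inter}, and put $p_0=\PP(\bigcap_kE_k)$ and $p=p_0/2$.

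\begin{lemma}\label{lem:windows}
Let $\delta\in(0,\frac12)$ and $n,L\ge1$. There are stopping times $\sigma_0\le\dots\le\sigma_n\le t$, an event $G\in\F_{\sigma_0}$ with $\PP(G)\ge p$, and real local martingales $Y=Y^i$ and $Y'=(Y')^j$, starting from zero and with jumps bounded by $1$, such that
\[
\PP\Bigl([Y]_{\sigma_l}-[Y]_{\sigma_{l-1}}\ge\tfrac L4,\ \ [Y']_{\sigma_l}-[Y']_{\sigma_{l-1}}\ge\tfrac L4\ \text{ for }1\le l\le n\Bigm|G\Bigr)\ge1-2\delta.
\]
\end{lemma}

\begin{proof}
Fix $m\ge1$. We associate with $Z$ a local martingale $Y$ and, for each stopping time $R$, a stopping time called the \emph{successor} of $R$. It is infinite where $R$ is infinite or the time described does not exist.

If $Z$ is the support of $\mathrm d[W]$, let $Y=\sqrt m\,(W-W_0)$. The successor of $R$ is the first time at which $[W]$ reaches $[W]_R+1/m$.

If $Z$ has type $q$ or $a$, let $Z_m$ be the union of its first $m$ graphs. The successor of $R$ is the first point of $Z_m$ strictly after $R$. Let $A_s$ be the number of points of $Z_m$ in $[0,s]$, let $\tilde A$ be its compensator, and put $Y=A-\tilde A$. For type $q$ the process $\tilde A$ is continuous. For type $a$ we have $\Delta\tilde A_T=\PP(T\in Z_m\mid\F_{T-})\le\frac12$ at every predictable time $T$, so $0\le\Delta\tilde A\le\frac12$. Hence $\Delta Y\ge\frac12$ on $Z_m$ for both types.

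In all cases $Y=Y^i$ and $|\Delta Y|\le1$. A finite successor $R'$ of $R$ satisfies $R'>R$, $R'\in Z$ and $[Y]_{R'}-[Y]_R\ge\frac14$. Do the same for $Z'$ to obtain $Y'$.

Put $R^m_0=0$, and let $R^m_r$ be the successor of $R^m_{r-1}$ with respect to $Z$ for odd $r$, and with respect to $Z'$ for even $r$. We claim that
\begin{equation}\label{eq:greedy}
\{R^m_k<t\}\subset E_k,\qquad\lim_{m\to\infty}\one_{\{R_k^m<t\}}=\one_{E_k}.
\end{equation}
The inclusion is clear. On $E_k$, surround the points \eqref{eq:alt} by open intervals $I_r$ with pairwise disjoint closures in $(0,t)$. For large $m$, each $I_r$ contains a point of the relevant set $Z_m$ or $Z'_m$ or, in the case of type $c$, has mass at least $1/m$ for the relevant quadratic variation. By induction $R^m_r\le\sup I_r$, which proves \eqref{eq:greedy}.

The events $E_k$ decrease. Choose $k$ with $\PP(E_k)\le(1+\delta)p_0$, and then $m$ such that $G'=\{R^m_{k+2Ln}<t\}$ has probability at least $(1-\delta)p_0$. Put
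\[
G=\{R_k^m<t\},\qquad\sigma_l=R^m_{k+2Ll}\wedge t.
\]
Then $G'\subset G\subset E_k$, so $\PP(G)\ge p$ and $\PP(G'\mid G)\ge1-2\delta$. On $G'$ each interval $(\sigma_{l-1},\sigma_l]$ consists of $L$ odd and $L$ even steps, which gives the required increments.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
By inserting intermediate $\sigma$-algebras and, where needed, dummy coin tosses, we may assume that at each step each atom splits into two. So there are $\{0,1\}$-valued variables $\theta_1,\dots,\theta_n$ with
\[
df_l=h_l(\theta_l-\pi_l),\qquad dg_l=v_l\,df_l,\qquad\pi_l=\PP(\theta_l=1\mid\theta_1,\dots,\theta_{l-1}).
\]
Here the vector $h_l$ and the numbers $v_l\in\{0,1\}$ and $\pi_l\in(0,1)$ are functions of $\theta_1,\dots,\theta_{l-1}$.

Apply Lemma~\ref{lem:windows} with $L\ge\delta^{-3}$. We define $\F_{\sigma_l}$-measurable variables $\hat\theta_l$ recursively. Let $\hat h_l,\hat v_l,\hat\pi_l$ be the above functions evaluated at $\hat\theta_1,\dots,\hat\theta_{l-1}$. Let $U^l$ be the local martingale
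\[
\delta\one_G\Bigl(\hat v_l\,(Y^{\sigma_l}-Y^{\sigma_{l-1}})+(1-\hat v_l)\bigl((Y')^{\sigma_l}-(Y')^{\sigma_{l-1}}\bigr)\Bigr),
\]
stopped when it leaves $(-\hat\pi_l,1-\hat\pi_l)$. Put $\hat\theta_l=\one_{\{U^l_t\ge1-\hat\pi_l\}}$. Then $|U^l|\le2$ and $|\Delta U^l|\le\delta$. The martingale
\[
M=\sum_{l=1}^n\hat h_lU^l,\qquad\text{for which}\qquad M^i=\sum_{l=1}^n\hat v_l\hat h_lU^l,
\]
satisfies (a) and (b).

We have $\E[U^l]_t=\E(U_t^l)^2\le4\PP(G)$. If $G$ and the event in Lemma~\ref{lem:windows} occur and $U^l$ does not leave its interval, then $[U^l]_t\ge\delta^2L/4$. So the conditional probability, given $G$, that $U^l$ does not leave its interval is at most $2\delta+16/(\delta^2L)\le18\delta$. The error $|U^l_t-(\hat\theta_l-\hat\pi_l)|$ is at most $1$ in that case and at most $\delta$ otherwise. Therefore
\begin{equation}\label{eq:err}
\E\bigl(|U^l_t-(\hat\theta_l-\hat\pi_l)|\bigm|G\bigr)\le19\delta.
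\end{equation}
Since $\E(U^l_t\mid\F_{\sigma_{l-1}})=0$, it follows that $|\E((\hat\theta_l-\hat\pi_l)\one_H\mid G)|\le19\delta$ for every event $H$ determined by $\hat\theta_1,\dots,\hat\theta_{l-1}$. By induction on $l$, the law of $(\hat\theta_1,\dots,\hat\theta_n)$ given $G$ converges to that of $(\theta_1,\dots,\theta_n)$. Together with \eqref{eq:err} this proves (c).
\end{proof}

\subsection{The optimal constant}

\begin{proof}[Proof of Theorem~\ref{thm:main} (the estimate \eqref{eq:main} and its sharpness)]
The pair $M$ and $N=M^i$ satisfies the assumptions of Theorem~\ref{thm:trans} with $S=\{0,1\}$, where $\alpha_0=1$ if $i=c$ and $\alpha_0=0$ otherwise. So \eqref{eq:main} follows from Corollary~\ref{cor:half}.

Let $i$ be not isolated, and let $t$ be as in Proposition~\ref{prop:embed}. Suppose that $\lambda\PP((M^i)^*_t>\lambda)\le K\E\|M_t\|$ for all $\lambda>0$ and all bounded martingales. Apply this to the martingales of the proposition and divide by $\PP(G)$:
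\[
\lambda\PP(\|M^i_t\|>\lambda\mid G)\le K\,\E(\|M_t\|\mid G).
\]
Letting $\delta\to0$ gives $\lambda\PP(\|g_n\|>\lambda)\le K\E\|f_n\|$. Hence $K\ge w_X^{\{0,1\}}=w_X/2$.
\end{proof}

\begin{remark}\label{rem:hilbert}
Constant martingales show that $w_X/2=w_X^{\{0,1\}}\ge1$, and $w_X=2$ for Hilbert spaces by \cite{B86,B91}. Conversely, let $w_X=2$, and take $B$ from Lemma~\ref{lem:B} with $S=\{0,1\}$. Then $\zeta(x,y)=1+B(x+y,x)$ is biconvex, $\zeta(0,0)=1$, and $\zeta(x,y)\le\|x+y\|$ whenever $\|x\|\vee\|y\|\ge1$. By a theorem of Burkholder \cite{B81b} (see also \cite{Lee}), such a function exists only if $X$ is a Hilbert space.
\end{remark}

\subsection{Sufficiency of the condition}\label{ss:suff}
For UMD spaces all three parts exist by \cite[Theorem~1.1]{YGMY}. For an isolated type we use the next lemma. A related scalar phenomenon is the finite variation of martingales in the jumping filtrations of Jacod and Skorohod \cite{JSk}.

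\begin{lemma}\label{lem:free}
Let $X$ be a separable Banach space, and let $M$ be an $X$-valued martingale with $M_0=0$ and $\E M^*_\infty<\infty$. For each $j\in\{c,q,a\}$ there is a union $Z_j$ of at most two sets of type $j$ with the following property. If $\sigma\le\tau$ are stopping times and almost surely $Z_j\cap(\sigma,\tau)=\varnothing$, then $M^\tau-M^\sigma$ has a $j$-part.
\end{lemma}

\begin{proof}
\emph{Step 1: type $c$.} Let $(x^*_n)$ be weak$^*$ dense in the unit ball of $X^*$, and put $W_n=\langle M,x_n^*\rangle^c$. By Davis' inequality, $\sup_n\E[W_n]_\infty^{1/2}<\infty$. Write $\mathrm d[W_n]=\phi_n\ud A$, where $A=\sum_n2^{-n}\arctan[W_n]$ and $\phi_n\ge0$ is predictable. The sets $D_n=\{\phi_1=\dots=\phi_{n-1}=0<\phi_n\}$ are disjoint, and
\[
W=\sum_n2^{-n}\int\one_{D_n}\ud W_n
\]
is a continuous martingale with $\mathrm d[W]=\sum_n4^{-n}\one_{D_n}\phi_n\ud A$. Each $\mathrm d[W_n]$ is therefore absolutely continuous with respect to $\mathrm d[W]$. Let $Z_c$ be the support of $\mathrm d[W]$.

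If $Z_c$ misses $(\sigma,\tau)$, then $\langle M^\tau-M^\sigma,x_n^*\rangle^c=0$ for all $n$. Any $x^*$ in the unit ball is the weak$^*$ limit of a sequence of these functionals. Dominated convergence and the scalar case of \eqref{eq:main} give $\langle M^\tau-M^\sigma,x^*\rangle^c=0$. So the $c$-part exists and is zero.

\emph{Step 2: type $q$.} By \cite[Section~I.2]{JS}, the jump times of $M$ are covered by a set $Z_q$ of type $q$ together with the pairwise disjoint graphs of predictable times $T_k>0$. Almost surely, $Z_q$ meets none of these graphs.

Suppose that $Z_q$ misses $(\sigma,\tau)$. Put $J=\Delta M_\tau\one_{\{\sigma<\tau,\ \tau\in Z_q\}}\one_{[\tau,\infty)}$. This is a single integrable jump at a totally inaccessible time, so its compensator $V$ is continuous. For every $x^*$, the martingale $\langle J-V,x^*\rangle$ is purely discontinuous and has the same jumps as $\langle M^\tau-M^\sigma,x^*\rangle^q$. Hence $J-V$ is the $q$-part.

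\emph{Step 3: type $a$.} Put $\xi_k=\Delta M_{T_k}$, so that $\E(\xi_k\mid\F_{T_k-})=0$. Let $\iota$ be a Borel isomorphism of $X$ onto a Borel subset of $\R$, and let $m_k$ be a conditional median of $\iota(\xi_k)$ given $\F_{T_k-}$. The events
\[
A_k^\pm=\{T_k<\infty,\ \pm(\iota(\xi_k)-m_k)>0\}\in\F_{T_k}
\]
satisfy $\PP(A_k^\pm\mid\F_{T_k-})\le\frac12$. Let $Z^\pm$ be the union over $k$ of the graphs of $T_k$ restricted to $A_k^\pm$. For a predictable time $T$, the event $\{T=T_k<\infty\}$ belongs to both $\F_{T-}$ and $\F_{T_k-}$, and these $\sigma$-algebras agree on it. Thus
\[
\PP(T\in Z^\pm\mid\F_{T-})=\sum_k\one_{\{T=T_k<\infty\}}\PP(A_k^\pm\mid\F_{T_k-})\le\tfrac12,
\]
and $Z^\pm$ have type $a$. Put $Z_a=Z^+\cup Z^-$ and $A_k=A_k^+\cup A_k^-$.

Outside $A_k$, the variable $\xi_k$ coincides with an $\F_{T_k-}$-measurable one: it equals $\iota^{-1}(m_k)$ if $T_k<\infty$, and $0$ otherwise. Consequently
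\begin{align*}
\E(\|\xi_k\|\one_{\Omega\setminus A_k}\mid\F_{T_k-})
&=\|\E(\xi_k\one_{\Omega\setminus A_k}\mid\F_{T_k-})\|\\
&=\|\E(\xi_k\one_{A_k}\mid\F_{T_k-})\|\le\E(\|\xi_k\|\one_{A_k}\mid\F_{T_k-}).
\end{align*}
Suppose that $Z_a$ misses $(\sigma,\tau)$. The event $H_k=\{\sigma<T_k\le\tau,\ T_k<\infty\}$ belongs to $\F_{T_k-}$, and $H_k\cap A_k\subset\{T_k=\tau<\infty\}$. Since the graphs of the $T_k$ are disjoint,
\[
\sum_k\E\|\xi_k\|\one_{H_k}\le2\sum_k\E\|\xi_k\|\one_{H_k\cap A_k}\le2\E\|\Delta M_\tau\|<\infty.
\]
So the series of martingales $\sum_k\xi_k\one_{H_k}\one_{[T_k,\infty)}$ defines an $X$-valued martingale of integrable variation. Comparing jumps as in Step 2 shows that it is the $a$-part of $M^\tau-M^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(i)$\Rightarrow$(ii)}]
Let $i$ be isolated and let $M$ be a local martingale. After subtracting $M_0$, localizing, and passing to a separable subspace, we may apply Lemma~\ref{lem:free}. Let $Z=Z_i$, and let $Z'$ be the union of the other two sets. Define stopping times by $\sigma_0=0$ and
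\[
\sigma_{k+1}=\begin{cases}\inf\{s>\sigma_k:s\in Z\},&k\text{ even},\\ \inf\{s>\sigma_k:s\in Z'\},&k\text{ odd}.\end{cases}
\]
For even $k$, the martingale $M^{\sigma_{k+1}}-M^{\sigma_k}$ has an $i$-part by the lemma. For odd $k$ it has the other two parts, and hence also an $i$-part. Thus every $M^{\sigma_k}$ has an $i$-part. It remains to show that $\sigma_\infty:=\lim_k\sigma_k=\infty$ almost surely.

Consider a path with $\sigma_\infty<\infty$. If $\sigma_k=\sigma_\infty$ for some $k$, then both $Z$ and $Z'$ accumulate at $\sigma_\infty$ from the right. Otherwise both accumulate at $\sigma_\infty$ from the left. In either case one of the finitely many sets forming $Z$, and one of those forming $Z'$, accumulate at $\sigma_\infty$ from the same side. These two sets admit alternating sequences \eqref{eq:alt} of every length, for any integer $t>\sigma_\infty$. There are only countably many choices of the two sets and of $t$. Since $i$ is isolated, $\PP(\sigma_\infty<\infty)=0$.
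\end{proof}

\subsection{Necessity of the condition}
We need the following form of an argument of Burkholder \cite{B81}.

\begin{lemma}\label{lem:bad}
Suppose that $X$ is not UMD, and let $\eps>0$. There are a simple martingale $f$ with $f_0=0$ and a $\{0,1\}$-transform $g$ of $f$ such that $\E\|f_n\|<\eps$ and $\PP(\|g_n\|\ge1)>\frac12$.
\end{lemma}

\begin{proof}
By \eqref{eq:wbeta} and Corollary~\ref{cor:half}, $w_X^{\{0,1\}}=\infty$. So there is a pair starting from zero with $r:=\PP(\|g_n\|\ge2)>2\E\|f_n\|/\eps$. Run $\lceil1/r\rceil\le2/r$ independent copies of its increments one after another. The resulting martingale has $L^1$-norm less than $\eps$. With probability at least $1-e^{-1}$, one of the copies moves the transform by a vector of norm at least $2$, and then the norm of the transform reaches $1$. Stop both martingales when it first does so.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm(iii)$\Rightarrow$(i)}]
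Suppose that (iii) holds, that $X$ is not UMD, and that $i$ is not isolated. Let $t$ and $p$ be as in Proposition~\ref{prop:embed}. Define a linear map
\[
\Lambda:L^\infty(\F_t;X)\to L^0(\Omega;X),\qquad\Lambda\xi=M^i_t,\quad\text{where }M_s=\E(\xi\mid\F_s).
\]
The scalar parts are orthogonal in $L^2$, so $\|\langle\Lambda\xi,x^*\rangle\|_{L^2}\le\|\langle\xi,x^*\rangle\|_{L^2}$ for all $x^*\in X^*$. If $\xi_n\to0$ in $L^\infty$ and $\Lambda\xi_n\to\psi$ in probability, then $\langle\psi,x^*\rangle=0$ almost surely for each $x^*$. As $\psi$ is strongly measurable, $\psi=0$. By the closed graph theorem for complete metrizable topological vector spaces, $\Lambda$ is continuous.

Let $\eps\in(0,1)$. Apply Proposition~\ref{prop:embed}, with $\delta$ small, to the pair from Lemma~\ref{lem:bad}. We obtain a martingale $M$ with
\[
M_0=0,\qquad\|\Delta M\|\le\eps,\qquad\E\|M_t\|\le\eps,\qquad\PP(\|M_t^i\|>\tfrac12)\ge\tfrac p2.
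\]
Let $\sigma=\inf\{s:\|M_s\|>\sqrt\eps\}$ and $\xi=M_{\sigma\wedge t}$. Then $\Lambda\xi=M^i_{\sigma\wedge t}$, and $\PP(\sigma\le t)\le\sqrt\eps$ by Doob's inequality. Hence
\[
\|\xi\|_{L^\infty}\le2\sqrt\eps,\qquad\PP(\|\Lambda\xi\|>\tfrac12)\ge\tfrac p2-\sqrt\eps.
\]
Since $p$ does not depend on $\eps$, this contradicts the continuity of $\Lambda$.
\end{proof}

\begin{corollary}\label{cor:levy}
Let $\mathbb F$ be the augmented natural filtration of an $\R^d$-valued L\'evy process with Gaussian covariance $\Sigma$ and L\'evy measure $\nu$. Every $X$-valued local $\mathbb F$-martingale has the canonical decomposition if and only if $X$ is UMD, or $\Sigma=0$, or $\nu$ is finite.
\end{corollary}

\begin{proof}
If $\Sigma\ne0$ and $\nu$ is infinite, then $\R_+$ has type $c$ and the jump times form a dense set of type $q$. So $c$ and $q$ interlace, and Theorem~\ref{thm:main} applies.

For the other cases we use the martingale representation theorem \cite[Theorem~III.4.34]{JS}. It states that every real local martingale is the sum of a constant, an integral with respect to the Gaussian part, and an integral with respect to the compensated jump measure. In particular, at positive times it jumps only when the L\'evy process does, and its $a$-part is constant. So $a$-parts always exist, and it suffices to find one further part.

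If $\Sigma=0$, the $c$-part is zero. Let $\nu$ be finite. Every totally inaccessible time is a jump time of a martingale, namely of its compensated indicator process. Hence every set of type $q$ is locally finite. So $q$ is isolated and the $q$-part exists.
\end{proof}

\section{Weak $L^1$-estimates under weak differential subordination}

We use the following result of Os\c ekowski and Yaroslavtsev \cite[Subsection~4.4]{OY}. If $X$ is UMD and $M,N$ are $X$-valued martingales with $N\stackrel w\ll M$, then
\begin{equation}\label{eq:OY}
\E\|N_t\|^2\le\gamma^2\,\E\|M_t\|^2,\qquad\gamma:=\beta_{2,X}+\hbar_{2,X}.
\end{equation}
The jumps of $N$ are handled by Theorem~\ref{thm:trans}. For its continuous part we use the stopping times of the Gundy decomposition in \cite[Section~3]{YGMY}. The point is that changing $M$ by a martingale of finite variation does not affect the subordination of $N^c$.

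\begin{proof}[Proof of Theorem~\ref{thm:wds}]
For the upper bound, let $X$ be UMD. By Subsection~\ref{ss:quot} we may assume that $X$ is finite-dimensional. By stopping $M$ and $N$, we may assume that $M$ is a uniformly integrable martingale, and estimate $N^*_\infty$ in terms of $m:=\E\|M_\infty\|$. Write $N=N^c+N^d$.

\emph{Step 1: the jumps.} Apply the subordination to a countable dense set of functionals. Almost surely, $|\langle\Delta N_s,x^*\rangle|\le|\langle\Delta M_s,x^*\rangle|$ for all $s\ge0$ and all $x^*$. This forces $\Delta N_s=\alpha\Delta M_s$ for some $\alpha\in[-1,1]$. Theorem~\ref{thm:trans} for the pair $M,N^d$, with $S=[-1,1]$ and $\alpha_0=0$, gives
\begin{equation}\label{eq:Nd}
\lambda\PP((N^d)^*_\infty>\lambda)\le w_X^{[-1,1]}m.
\end{equation}

\emph{Step 2: the continuous part.} Taking continuous parts of the quadratic variations shows that $N^c\stackrel w\ll M^c$. Fix $b>0$ and put
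\[
\tau=\inf\{s:\|M_s\|>b\},\qquad J=\one_{\{\tau>0\}}\Delta M_\tau\one_{[\tau,\infty)}.
\]
Then $\PP(\tau<\infty)\le m/b$, and $\|M_{\tau-}\|\le b\le\|M_\tau\|$ on $\{0<\tau<\infty\}$. By \eqref{eq:comp}, the compensator $V$ of $J$ satisfies $\E(\Var V)_\infty\le2m$. The uniformly integrable martingale
\[
A=\one_{\{\tau>0\}}M^\tau-J+V
\]
has continuous part $(M^c)^\tau$. Moreover, $\|A-V\|\le b$ and $\|A_\infty-V_\infty\|\le\|M_\tau\|$, so $\E\|A_\infty\|\le3m$.

The time $\rho=\inf\{s:\|V_s\|\ge b\}$ is strictly positive and predictable, and $\PP(\rho<\infty)\le2m/b$. Let $(\rho_k)$ announce $\rho$. Then $A^{\rho_k}$ is bounded by $2b$, whence $\E\|A_{\rho_k}\|^2\le6bm$. Also $(N^c)^{\tau\wedge\rho_k}\stackrel w\ll A^{\rho_k}$. By \eqref{eq:OY}, localization and Doob's inequality,
\[
\PP\bigl((N^c)^*_{\tau\wedge\rho_k}>\lambda\bigr)\le6\gamma^2bm/\lambda^2.
\]
Letting $k\to\infty$ and choosing $b=\lambda/\gamma$, we get
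\[
\PP((N^c)^*_\infty>\lambda)\le\frac{3m}b+\frac{6\gamma^2bm}{\lambda^2}=\frac{9\gamma m}\lambda.
\]
Together with \eqref{eq:Nd} and \eqref{eq:wbeta}, this yields $K_X\le2w_X^{[-1,1]}+18\gamma\lesssim\beta_{2,X}+\hbar_{2,X}$.

\emph{Step 3: the lower bound.} Let $X$ be any Banach space with $K_X<\infty$. Discrete $\pm1$-transforms are weakly differentially subordinate, so $K_X\ge w_X\gtrsim\beta_{2,X}$.

For the Hilbert transform $\mathcal H$ we use Burkholder's good-$\lambda$ argument. Let $\varphi$ be an $X$-valued trigonometric polynomial. Evaluate the harmonic extensions of $\varphi$ and $\mathcal H\varphi$ along a planar Brownian motion started at $0$ and stopped on the unit circle. This gives bounded continuous martingales $M$ and $N$ with $N_0=0$, and $N\stackrel w\ll M$ by the Cauchy--Riemann equations. Put $\delta=1/(16K_X)$ and
\[
\mu=\inf\{s:\|N_s\|\ge\lambda\},\qquad\sigma=\inf\{s:\|M_s\|\ge\delta\lambda\}.
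\]
Then $N^\sigma-N^{\mu\wedge\sigma}\stackrel w\ll M^\sigma-M^{\mu\wedge\sigma}$, and the latter martingale is bounded by $2\delta\lambda\one_{\{\mu<\infty\}}$. On $\{N^*_\infty>2\lambda,\ M^*_\infty<\delta\lambda\}$ the norm of the former exceeds $\lambda$ at some time. Hence \eqref{eq:wds} gives
\[
\PP(N^*_\infty>2\lambda)\le\PP(M^*_\infty\ge\delta\lambda)+\tfrac18\PP(N^*_\infty\ge\lambda).
\]
Integrating against $2\lambda\ud\lambda$ and using Doob's inequality, we obtain
\[
\E(N^*_\infty)^2\le8\delta^{-2}\E(M^*_\infty)^2\le32\delta^{-2}\E\|M_\infty\|^2.
\]
Thus $\|\mathcal H\varphi\|_{L^2}\le91K_X\|\varphi\|_{L^2}$, so $\hbar_{2,X}\le91K_X$.
\end{proof}

\end{document}
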